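\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\FF}{{\bf F}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\NN}{{\bf N}}
\newcommand{\OO}{{\bf O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cQ}{{\cal Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Twists of symmetric bundles:\\ all degrees and even ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents
\newpage

\section*{Introduction}
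\addcontentsline{toc}{section}{Introduction}

\noindent{\it Invariants of twists.}
Let $Y$ be a noetherian scheme on which $2$ is invertible. By a symmetric
bundle we mean a vector bundle $E$ with a non-degenerate symmetric bilinear
form $q$. We write $H^*(-)$ for \'etale cohomology with coefficients in
$\FF=\ZZ/2\ZZ$, and $\epsilon\in H^1(Y)$ for the class of $-1$. The total
Hasse-Witt class $w_t(E)=\sum w_i(E)t^i$ is pulled back from the classifying
stack of the orthogonal group \cite{J1}, so it is defined on algebraic stacks as
well as on schemes. A torsor $\alpha$ under $\OO(E)$ determines a twist
$E_\alpha$, and as in \cite{CNET2} we put
$$
\Delta_t(\alpha)=w_t(E_\alpha)/w_t(E)\ .
$$
The class $\Delta_1(\alpha)$ is the determinant of $\alpha$, and
$\Delta_2(\alpha)$ is the obstruction to lifting $\alpha$ to the Clifford double
cover of $\OO(E)$ (\cite{CNET2}, Thm.~0.2; \cite{CCMT}, Thm.~1.1).

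\medskip
\noindent{\it Fr\"ohlich twists with odd ramification.}
Let $\pi:X\to Y$ be a tame covering with finite group $G$, branched along
divisors $b_1,\dots,b_m$ with indices $e_1,\dots,e_m$, and let
$\rho:G\to\Gamma(Y,\OO(E))$ be an orthogonal representation. Cassou-Nogu\`es,
Erez and Taylor \cite{CNET2} consider the case where $X$ and $Y$ are regular and
projective, the $b_h$ cross normally and every $e_h$ is odd. They define the
twist $E_{\rho,X}=(E\otimes\pi_*{\cal D}_{X/Y}^{-1/2})^G$, where ${\cal D}_{X/Y}$
is the different. Their main theorem (Thm.~0.7) says that, after pull-back to
the quotient $Z$ of $X$ by a Sylow $2$-subgroup,
\begin{equation}\label{old}
\begin{aligned}
w_1(E_{\rho,X})&=w_1(E)+w_1(\rho)\ ,\\
w_2(E_{\rho,X})&=w_2(E)+w_1(E)w_1(\rho)+w_2(\rho)+sp_2(\rho)
+\textstyle\sum_h d^{(h)}b_h\ .
\end{aligned}
\end{equation}
Here $w_1(\rho)$ and $w_2(\rho)+sp_2(\rho)$ are the classes $\Delta_1$ and
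$\Delta_2$ of the torsor defined by $\rho$ on $Z$. The integer $d^{(h)}$ is
$\sum_{0<k<e_h/2}k\,d_k^{(h)}$, where $d_k^{(h)}$ is the multiplicity in $E$ of
the $k$-th power of the cotangent character of inertia along $b_h$.

In this paper we prove a formula for the whole class $w_t$, on $Y$ itself, with
no assumption on the parity of the $e_h$. Regularity, projectivity and
transversality are not needed either. Even ramification calls for a new
ingredient. We shall exhibit two coverings of the projective line which have
the same local ramification data and the same equivariant Hasse-Witt classes,
but whose twists have different $w_2$ (Example~\ref{nogo}). So the invariants
which enter (\ref{old}) no longer suffice.

\medskip
\noindent{\it Square roots of inertia.}
From now on $b_1,\dots,b_m$ are arbitrary effective Cartier divisors on $Y$,
the complement of their union is $U$, and $e_h\geq 1$ is an integer invertible
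on $b_h$. Let $\cX\to Y$ be the stack obtained by adjoining an $e_h$-th root of
$b_h$ for every $h$ (\cite{Ca}, \cite{AGV}). By a {\it tame covering} with group
$G$ we mean a scheme $X$ which is a $G$-torsor over $\cX$. Thus $\pi:X\to Y$ is
\'etale locally a union of Kummer coverings $u_h^{e_h}=a_h$, where $a_h$ is an
equation of $b_h$. The coverings of \cite{CNET2} are of this kind (Sect.~2.a).
Let $B_h\subset X$ be the divisor $u_h=0$. Its inertia group is a copy of
$\mu_{e_h}$ in $G$, normalised by $\zeta(u_h)=\zeta u_h$.

\begin{defn}\label{root}
A {\it square root of inertia} for $(\rho,X)$ is a family $\sigma$ of
homomorphisms of \'etale sheaves
$$
\sigma_h:\mu_{2e_h}\longrightarrow \pi^{-1}\OO(E)|_{B_h}\qquad(1\leq h\leq m)
$$
such that $\sigma_h$ agrees with $\rho$ on $\mu_{e_h}$, is $G$-equivariant, and
commutes with $\sigma_l$ on $B_h\cap B_l$. Here $\pi^{-1}$ is the inverse image
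for the small \'etale sites, and $G$ acts on $\OO(E)$ by conjugation through
$\rho$.
\end{defn}

There are two canonical examples. Suppose that $-1$ is {\it not an eigenvalue
of inertia}, by which we mean that for no even $e_h$ does the character
$\zeta^{e_h/2}$ of $\mu_{e_h}$ occur in $E$. The {\it principal root} then lets
$\zeta\in\mu_{2e_h}$ act by $\zeta^k$ on the $\zeta^k$-eigenspace of
$\mu_{e_h}$, for $|k|<e_h/2$. If all $e_h$ are odd there is also the
{\it odd root}, defined by $\sigma_h(-1)=1$.

Every $\kappa_h\in\ZZ/2e_h\ZZ$ can be written in exactly one way as
\begin{equation}\label{kd}
\kappa_h=k_h+e_h\delta_h\ ,\qquad
\delta_h=0,\ |k_h|\leq e_h/2\quad\mbox{or}\quad\delta_h=1,\ |k_h|<e_h/2\ .
\end{equation}
We keep this notation throughout, and use it for multi-indices too. Locally,
$\sigma$ splits $E$ into eigenspaces $E_\kappa$, on which $\sigma_h(\zeta)$ acts
by $\zeta^{\kappa_h}$. We define the {\it twist} to be the lattice
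$$
E^\sigma_{\rho,X}=\bigoplus_\kappa E_\kappa\,u^{-k}
$$
in the \'etale twist $E_U=(E\otimes\pi_*O_X)^G|_U$ (Sect.~2.b). We compare it
with the lattices
$$
E^{\pm}=\big(E\otimes\pi_*O_X(\textstyle\sum_h n_h^{\pm}B_h)\big)^G,\qquad
n_h^-=\lfloor (e_h-1)/2\rfloor,\quad n_h^+=\lfloor e_h/2\rfloor\ .
$$
For odd ramification both are the bundle $E_{\rho,X}$ of \cite{CNET2}.

\begin{thm}\label{exist}
\begin{itemize}
\item[i)] For every square root of inertia $\sigma$, the twist
$E^\sigma_{\rho,X}$ is a symmetric bundle on $Y$ lying between $E^-$ and $E^+$.
\item[ii)] The form on $E^-$ is non-degenerate if and only if $-1$ is not an
eigenvalue of inertia. In that case $E^\sigma_{\rho,X}=E^-=E^+$ for every
$\sigma$, in particular for the principal root.
\item[iii)] Suppose that $Y$ and the $b_h$ are regular, that the $b_h$ are
disjoint, and that each lies in an affine open set. Then every symmetric bundle
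between $E^-$ and $E^+$ is of the form $E^\sigma_{\rho,X}$.
\item[iv)] Suppose that $Y$ is a Dedekind scheme and the $b_h$ are distinct
closed points. Then a square root of inertia exists if and only if $E_U$ extends
to a symmetric bundle on $Y$.
\end{itemize}
\end{thm}

\medskip
\noindent{\it The Galois class.}
Let $p:\cT\to Y$ be the stack obtained by adjoining a $2e_h$-th root of the
{\it doubled} divisor $2b_h$ for every $h$. Its local equations are
$u_h^{2e_h}=a_h^2$, and there is a natural map $\nu:\cX\to\cT$. The covering and
the representation define a torsor $\rho(X)$ on $\cX$, and a square root of
inertia extends it to a torsor $\alpha_\sigma$ on $\cT$ (Prop.~\ref{torsor}).
The map $H^*(Y)\to H^*(\cX)$ need not be injective when some $e_h$ is even. By
contrast, $p^*$ always has a canonical $H^*(Y)$-linear retraction
$$
\tau:H^*(\cT)\longrightarrow H^*(Y)
$$
(Sect.~1.c). We define the {\it Galois class} by
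$$
\Delta_t(\rho,X,\sigma)=\tau\big(\Delta_t(\alpha_\sigma)\big)\ .
$$
It is built from the monodromy alone, without reference to the lattice
$E^\sigma_{\rho,X}$. On a Riemann surface its term of degree two is a spin
lifting invariant of the kind studied by Serre and Fried (\cite{Se2}, \cite{BF});
see Prop.~\ref{curve}.

\medskip
\noindent{\it The ramification class.}
Write $F=E^\sigma_{\rho,X}$. For $J\subset\{1,\dots,m\}$ let
$b_J=\bigcap_{h\in J}b_h$, with $b_\emptyset=Y$, and let
$i_{J*}:H^*(b_J)\to H^{*+2|J|}(Y)$ be the Gysin map (Sect.~1.b). We also write
$b_h$ for the class of $b_h$ in $H^2(Y)$. The eigenspaces of $\sigma$ induce a
decomposition $F|_{b_J}=\bigoplus F_{J,\kappa}$, indexed by
$\kappa=(\kappa_h)_{h\in J}$. For $\delta\in\{0,1\}^J$, the sum $F_J^\delta$ of
those $F_{J,\kappa}$ to which (\ref{kd}) attaches $\delta$ is a symmetric bundle
on $b_J$. For a symmetric bundle $V$ of rank $n$ put
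$w_t(V;\omega)=\sum_i w_i(V)t^i(1+\omega t)^{n-i}$. With indeterminates
$\omega_h$, $h\in J$, set
\begin{equation}\label{Phi}
\Phi_J=\prod_{\delta\in\{0,1\}^J}
\frac{w_t(F_J^\delta;\,\sum_{h\in J}\delta_h\omega_h)}{w_t(F_J^\delta)}\ .
\end{equation}
Let $z_h=\omega_h^2+\epsilon\omega_h$. The ring $H^*(b_J)[\omega]$ is free over
$H^*(b_J)[z]$ on the square-free monomials in the $\omega_h$. Let
$P_J=\sum_n P_{J,n}z^n$ be the coefficient of the monomial $1$ in $\Phi_J$. The
{\it ramification class} is
\begin{equation}\label{R}
R_t(\rho,X,\sigma)=\sum_J\ \sum_{n\in\NN_{>0}^J}
i_{J*}\Big(P_{J,n}\prod_{h\in J}b_h^{\,n_h-1}\Big)\ .
\end{equation}
The empty set contributes $1$, and $P_{J,n}$ is divisible by $t^{2\sum n_h}$.
For the principal root only $\delta=0$ occurs, so that $R_t=1$.

\medskip
\noindent{\it Invariants of Fr\"ohlich twists with arbitrary tame ramification.}
Our main result is the following.

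\begin{thm}\label{main}
For every tame covering $X$, every orthogonal representation $\rho$ and every
square root of inertia $\sigma$, one has in $H^*(Y)[[t]]$
$$
w_t(E^\sigma_{\rho,X})\,R_t(\rho,X,\sigma)=w_t(E)\,\Delta_t(\rho,X,\sigma)\ .
$$
In particular, if $\Delta_i=\Delta_i(\rho,X,\sigma)$ and $r_h$ is the rank of
$F^1_{\{h\}}$, then
\begin{align*}
w_1(E^\sigma_{\rho,X})&=w_1(E)+\Delta_1\ ,\\
w_2(E^\sigma_{\rho,X})&=w_2(E)+w_1(E)\Delta_1+\Delta_2
+\sum_h i_{h*}\binom{r_h}{2}\ .
\end{align*}
\end{thm}

Ranks are regarded here as locally constant functions. For odd ramification
the stack $\cT$ disappears from the statement, and only Chern classes occur in
the ramification class. For a vector bundle $V$ of rank $n$ put
$$
d_t(V;z)=\sum_i c_i(V)t^{2i}(1+\epsilon t+zt^2)^{n-i}\ .
$$
For the odd root $\kappa$ and $k$ determine each other, and we write $F_{J,k}$
for $F_{J,\kappa}$. This is the part of $E_{\rho,X}|_{b_J}$ coming from the
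character $\zeta^k$ of $\prod_{h\in J}\mu_{e_h}$.

\begin{thm}\label{odd}
Suppose that all $e_h$ are odd. Then $H^*(Y)=H^*(\cX)$ and
$$
w_t(E_{\rho,X})\,R_t(\rho,X)=w_t(E)\,\Delta_t(\rho(X))\ ,
$$
where $R_t(\rho,X)$ is given by (\ref{R}) with
$$
P_J=\prod_{k}\frac{d_t(F_{J,k};\,\sum_{h\in J}k_hz_h)}{d_t(F_{J,k};0)}\ .
$$
The product is over the non-zero $k\in\ZZ^J$ with $|k_h|<e_h/2$, taken up to
sign.
\end{thm}

To write out the first terms, suppose the $b_h$ connected. Let $V_h$ be the sum
of the $F_{\{h\},k}$ with $k$ odd and positive, and let $d_h$ be its rank. Let
$2d_{hl}$ be the rank of the sum of the $F_{\{h,l\},k}$ with $k_h$ and $k_l$ both
odd. Then $R_1=0$ and
\begin{equation}\label{low}
\begin{gathered}
R_2=\sum_h d_hb_h\ ,\qquad R_3=\epsilon R_2\ ,\\
R_4=\epsilon^2R_2+\sum_h\Big(i_{h*}c_1(V_h)+\binom{d_h}{2}b_h^2\Big)
+\sum_{h<l}i_{\{h,l\}*}(d_hd_l+d_{hl})\ .
\end{gathered}
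\end{equation}
Since $d_h\equiv d^{(h)}\bmod 2$, the terms of degree at most two give
(\ref{old}). The crossings of the branch locus contribute from degree four on.

The proof uses no normalisation of fibre products. The bundle
$E_{\alpha_\sigma}$ is obtained from $p^*F$ by tensoring each local eigenspace
with a line bundle which is trivial over $U$. We perform this modification
universally, on a stack $\cZ$ over $Y$. The cohomology of $\cZ$ is a direct sum
of copies of the groups $H^*(b_J)$, and the components of the universal
Hasse-Witt class can be read off on the strata $b_J$.

\medskip
To finish, we describe the relation with earlier work and the limits of the
result. Over fields, comparison formul{\ae} are due to Serre \cite{Se1} and
Fr\"ohlich \cite{F}, and in higher degrees to Kahn \cite{K1} and Jardine
\cite{J2}. Odd ramification was treated by Serre \cite{Se2} for Riemann surfaces
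and by Esnault, Kahn and Viehweg \cite{EKV} for Dedekind schemes, and then in
\cite{K2}, \cite{CNET1}, \cite{CNET2} and \cite{CCMT}, Sect.~7. The use of
equivariant or orbifold cohomology in the odd case is not new: see \cite{K2},
\cite{CCMT} and Selander \cite{Sel}. The closest earlier statement in higher
degrees is \cite{CNET2}, Thm.~0.8. It is an identity on $Z$, for odd
ramification, which involves the Chern classes of auxiliary bundles attached to
a chain of partial normalisations; these are evaluated there in degree two only.

Sums of Gysin terms over strata occur in the formula of Iyer and Simpson
\cite{IS} for the rational Chern character of a parabolic bundle. Fixing a
lattice by a range of exponents is the idea behind Deligne's canonical extension
\cite{De}. Quotients of $uu'=a$ by ${\bf G}_m$, which enter the definition of
$\cZ$, have been used for other purposes by Heinloth \cite{He} and, in a variant
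adapted to root stacks, by Bodzenta and Donovan \cite{BD}.

We do not treat wild ramification, nor coverings which are Kummer only with
respect to the local branches of a self-crossing divisor. When $-1$ is an
eigenvalue of inertia we do not claim, outside the cases of Thm.~\ref{exist},
that every symmetric bundle between $E^-$ and $E^+$ comes from a square root.

\section{Cohomology along the branch locus}

\subsection{Hasse-Witt classes}

The classes $w_i$ commute with pull-back and satisfy the Whitney formula. A
symmetric line bundle $N$ is the same thing as a $\mu_2$-torsor, and $w_1(N)$ is
the class of that torsor. The cohomology of $B\OO(n)$ is the polynomial ring in
$w_1,\dots,w_n$ over that of the base (\cite{J1}, Thm.~2.8), so it injects into
the cohomology of $B\mu_2^n$. By reduction to diagonal forms one gets
\begin{equation}\label{tensor}
w_t(V\otimes N)=w_t(V;w_1(N))\ .
\end{equation}
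For a vector bundle $V$, the hyperbolic bundle $V\oplus V^\vee$ has total class
$d_t(V;0)$ (\cite{EKV}, Prop.~5.5). Since
$(1+\omega t)(1+\omega t+\epsilon t)=1+\epsilon t+(\omega^2+\epsilon\omega)t^2$,
it follows that
\begin{equation}\label{hyp}
w_t(V\oplus V^\vee;\omega)=d_t(V;\omega^2+\epsilon\omega)\ .
\end{equation}

\subsection{Classes with supports}

We write $s_h$ for the canonical section of $O(b_h)$. For a geometric point $y$
of $Y$ we write $A_y$ for the strict henselisation and $J(y)=\{h:y\in b_h\}$.
Let $\FF_J$ be the constant sheaf on $b_J$, viewed as a sheaf on $Y$. Then
$\FF_J\otimes\FF_{J'}=\FF_{J\cup J'}$.

Let $g:\cS\to Y$ be an algebraic stack of finite presentation. Its cohomology
with supports in $g^{-1}(b_J)$ is
$$
H^*_J(\cS)=\Ext^*(\FF_J,Rg_*\FF)\ ,
$$
and there are cup products $H_J^*\times H^*_{J'}\to H^*_{J\cup J'}$. For
$c\in H^*(b_J)=\Ext^*(\FF,\FF_J)$ and $\gamma\in H^*_J(\cS)$, composition defines
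a class $c\cdot\gamma\in H^*(\cS)$. This product is $H^*(Y)$-linear and commutes
with pull-back along $Y$-morphisms. It is the ordinary cup product when $g$
factors through $b_J$. For $\gamma\in H^*_J(\cS)$, $\beta\in H^*_{J'}(Y)$ and
$c\in H^*(b_{J\cup J'})$ we have
\begin{equation}\label{assoc}
c\cdot(\beta\gamma)=c'\cdot\gamma\ ,\qquad
c'=(\beta\otimes\FF_J)\circ c\in H^*(b_J)\ .
\end{equation}

A symmetric line bundle on $\cS$, trivialised off $b_h$, has a class in
$H^1_h(\cS)$. A line bundle trivialised off $b_h$ has a class in $H^1$ with
supports of ${\bf G}_m$, and hence, by the Kummer sequence, a localised first
Chern class in $H^2_h(\cS)$. Let $\beta_h\in H^2_h(Y)$ be that of $(O(b_h),s_h)$.
We define
$$
i_{J*}(c)=c\cdot\prod_{h\in J}\beta_h\ .
$$
For regular divisors crossing normally this is the usual Gysin map. If all
$n_h$, $h\in J$, are positive, then
\begin{equation}\label{gysin}
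c\cdot\beta^n=i_{J*}\Big(c\prod_{h\in J}b_h^{\,n_h-1}\Big)\ .
\end{equation}

We shall use the following form of the Leray-Hirsch theorem.

\begin{lemma}\label{LH}
Let $\gamma_i\in H^{n_i}_{J_i}(\cS)$ be a family of classes, finitely many in
each degree. Suppose that for every geometric point $y$ the $\gamma_i$ with
$J_i\subset J(y)$ restrict to a basis of $H^*(\cS\times_Y\Spec A_y)$. Then every
class in $H^*(\cS)$ is uniquely of the form $\sum c_i\cdot\gamma_i$ with
$c_i\in H^*(b_{J_i})$.
\end{lemma}

\begin{proof}
The $\gamma_i$ define a morphism $\bigoplus_i\FF_{J_i}[-n_i]\to Rg_*\FF$. The
hypothesis says that it is a quasi-isomorphism on every stalk. Now take
cohomology.
\end{proof}

\subsection{The root stacks and the retraction}

An object of $\cX$ is a family of line bundles $M_h$ with sections $u_h$ and
isomorphisms $M_h^{e_h}\cong O(b_h)$ taking $u_h^{e_h}$ to $s_h$. For $\cT$ one
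has instead isomorphisms $M_h^{2e_h}\cong O(2b_h)$ taking $u_h^{2e_h}$ to
$s_h^2$. Squaring the isomorphisms gives $\nu:\cX\to\cT$. Both stacks are flat
over $Y$ and coincide with $U$ over $U$.

Suppose that $S=\Spec A$ meets only the divisors $b_h$ with $h\in K$, and that
these have equations $a_h$ on $S$. Put $\mu_K=\prod_{h\in K}\mu_{e_h}$ and
$\mu'_K=\prod_{h\in K}\mu_{2e_h}$. Then
\begin{equation}\label{local}
\begin{aligned}
\cX_S&=[X^0/\mu_K]\ ,& X^0&=\Spec A[u_h:h\in K]/(u_h^{e_h}-a_h)\ ,\\
\cT_S&=[T/\mu'_K]\ ,& T&=\Spec A[u_h:h\in K]/(u_h^{2e_h}-a_h^2)\ ,
\end{aligned}
\end{equation}
and $\nu$ is induced by the inclusions $X^0\subset T$ and $\mu_K\subset\mu'_K$.
For $A=A_y$ and $K=J(y)$, the schemes $X^0$ and $T$ are strictly local and the
two groups are constant.

On $\cT$ the bundle $N_h=M_h^{e_h}(-b_h)$ is a symmetric line bundle,
trivialised off $b_h$ by $u_h^{e_h}/s_h$. Let $\eta_h\in H^1_h(\cT)$ be its
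class, and let $\xi_h\in H^2_h(\cT)$ be the localised Chern class of
$(M_h,u_h)$. For multi-indices $n,j\in\NN^m$ we write $\supp(n,j)$ for the set of
$h$ with $(n_h,j_h)\neq(0,0)$, so that $\xi^n\eta^j\in H^*_{\supp(n,j)}(\cT)$.

\begin{prop}\label{cohT}
\begin{itemize}
\item[i)] Every $c\in H^*(\cT)$ can be written uniquely as
$$
c=\sum_{n\in\NN^m,\ j\in\{0,1\}^m}c_{n,j}\cdot\xi^n\eta^j\ ,\qquad
c_{n,j}\in H^*(b_{\supp(n,j)})\ .
$$
\item[ii)] If all $e_h$ are odd, then $H^*(Y)\to H^*(\cX)$ is bijective.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{local}), the cohomology of $\cT$ over $A_y$ is that of the finite group
$\mu'_{J(y)}$. There $\eta_h$ is the non-trivial quadratic character of the
factor $\mu_{2e_h}$, and $\xi_h$ is the Chern class of a faithful character of
that factor. For a cyclic group of even order the classes $\xi_h^n$ and
$\xi_h^n\eta_h$ form a basis of the cohomology. So (i) follows from the K\"unneth
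formula and Lemma~\ref{LH}. In (ii) the group $\mu_{J(y)}$ has odd order, and the
lemma applies to the single class $1$.
\end{proof}

\begin{defn}
With the notation of Prop.~\ref{cohT}, we put $\tau(c)=c_{0,0}$.
\end{defn}

The map $\tau$ is $H^*(Y)$-linear and $\tau(1)=1$. It is not multiplicative in
general, and we need its values on all monomials. Define polynomials
$\theta_j,\theta'_j$ over $\FF[\epsilon]$ by
$$
\omega^j=\theta_j(z)+\theta'_j(z)\,\omega\ ,\qquad z=\omega^2+\epsilon\omega\ .
$$
Then $\theta_0=1$, $\theta_1=0$, $\theta_2=z$, and $z$ divides $\theta_j$ for all
$j>0$.

\begin{lemma}\label{tau}
Let $n,j\in\NN^m$, $J=\supp(n,j)$ and $c\in H^*(b_J)$. Then
$\tau(c\cdot\xi^n\eta^j)$ is zero if $n\neq0$, and equals
$c\cdot\prod_{h\in J}\theta_{j_h}(\beta_h)$ if $n=0$.
\end{lemma}

\begin{proof}
We compute the localised Chern class of $N_h$ in two ways. By additivity it is
$e_h\xi_h+\beta_h$. It is also the image of $\eta_h$ under the boundary map of
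$1\to\mu_2\to\mu_4\to\mu_2\to1$. This extension is the Baer sum of $\ZZ/4\ZZ$ and
of the extension of $\FF$-modules with class $\epsilon$, so its boundary map is
$Sq^1+\epsilon$. Hence, in $H^2_h(\cT)$,
$$
\eta_h^2=\epsilon\eta_h+\beta_h+e_h\xi_h\ .
$$
Using this repeatedly, we write $\xi^n\eta^j\in H^*_J(\cT)$ as a sum of terms
$\epsilon^l\beta^r\xi^{n'}\eta^{j'}$ with $n'\geq n$ and $j'\in\{0,1\}^m$, in
which every index of $J$ occurs in $r$, $n'$ or $j'$. By (\ref{assoc}), a term
with $(n',j')\neq(0,0)$ contributes nothing to $\tau$. Terms with
$(n',j')=(0,0)$ occur only if $n=0$. Their sum is found by setting $\xi_h=0$ in
the relation, so it is $\prod_{h\in J}\theta_{j_h}(\beta_h)$.
\end{proof}

\section{The twist attached to a square root of inertia}

\subsection{Tame coverings and charts}

Let $X$ be a tame covering and let $x$ be a geometric point of $X$ above $y$.
Take $A=A_y$ and $K=J(y)$ in (\ref{local}). Since $X^0$ is strictly local, it is
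the strict localisation of $X$ at $x$, and $X\times_Y\Spec A_y$ is induced from it
by an embedding $\mu_{J(y)}\to G$. The function $u_h$ is an equation of $B_h$ and
an eigenvector of $\mu_{J(y)}$, and this determines it up to a unit of $A_y$.

Conversely, the coverings of \cite{CNET2} have this local form (loc.\ cit.,
Sect.~4.e). The reduced inverse images of the $b_h$ therefore define an
isomorphism $[X/G]\to\cX$, and these coverings are tame in our sense.

Now let $\sigma$ be a square root of inertia. Its germs at $x$ define a
homomorphism $\sigma_x:\mu'_{J(y)}\to\OO(E)(A_y)$. A {\it chart} consists of
\begin{itemize}
\item an \'etale $Y$-scheme $S=\Spec A$, with $K$ and $a_h$ as in (\ref{local}),
over which $\mu'_K$ is constant;
\item an open and closed subscheme $X^0$ of $X_S$ as in (\ref{local}), from which
$X_S$ is induced by an embedding $\mu_K\to G$;
\item a homomorphism $\sigma_S:\mu'_K\to\OO(E)(A)$ which extends $\rho|_{\mu_K}$
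and induces $\sigma_h$ on $X^0\cap B_h$ for each $h\in K$.
\end{itemize}
A section of an \'etale sheaf over a strictly local scheme is determined by its
germ at the closed point. So $\sigma_x$ provides such data over $A_y$, and they
spread out to an \'etale neighbourhood of $y$. Thus the charts cover $Y$.

Let $y$ be any geometric point of a chart, and let $x$ be a point of $X^0$ above
it. In the strict local ring at $x$, the $u_h$ with $h\in K\setminus J(y)$ become
units of $A_y$. The restriction of $\sigma_S$ to $\mu'_{J(y)}$ becomes
$\sigma_x$.

\subsection{Definition of the twist}

The bundle $E_U$ carries the form obtained by descent from $\pi^*q$. This is the
normalisation of \cite{CNET2}, Sect.~2.e. On a chart, the sections of $E_U$ are
the $\mu_K$-invariants of $E(A)\otimes_AO(X^0)[1/u]$, where $[1/u]$ means that
all the $u_h$ are inverted. Let $E(A)=\bigoplus E_\kappa$ be the decomposition
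under $\sigma_S$, and put
\begin{equation}\label{F}
F_S=\bigoplus_\kappa F_\kappa\ ,\qquad F_\kappa=E_\kappa\,u^{-k}\ .
\end{equation}
The elements of $F_\kappa$ are invariant, because $\kappa_h\equiv k_h\bmod e_h$.

\begin{lemma}\label{indep}
The stalk of $F_S$ at a geometric point $y$, and its decomposition according to
$(\kappa_h)_{h\in J(y)}$, do not depend on the chart.
\end{lemma}

\begin{proof}
Choose $x$ in $X^0$ above $y$. By the end of Sect.~2.a, the stalk is
$$
\bigoplus_\kappa E_{x,\kappa}\prod_{h\in J(y)}u_h^{-k_h}\ ,
$$
where the $E_{x,\kappa}$ are the eigenspaces of $\sigma_x$ in $E(A_y)$. Each
summand is an $A_y$-module, so it is unchanged when the $u_h$ are multiplied by
units of $A_y$. The group $G$ permutes the points $x$ above $y$ transitively and
$\sigma$ is $G$-equivariant. So the summands, viewed as sets of germs of
$G$-invariant sections, do not depend on $x$ either.
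\end{proof}

Therefore the $F_S$ glue to a vector bundle $F=E^\sigma_{\rho,X}$ on $Y$ which
extends $E_U$. At the points $y$ of $b_J$ we have $J\subset J(y)$, so the lemma
also gives the decomposition $F|_{b_J}=\bigoplus F_{J,\kappa}$ used in the
introduction.

\subsection{Proof of Theorem~\ref{exist}}

(i) and (ii). The form $q$ pairs $E_\kappa$ perfectly with $E_{-\kappa}$ and
trivially with the other eigenspaces. Under (\ref{kd}), the index $-\kappa$
corresponds to $(-k,\delta)$. Hence multiplication by $u^{-k}$ on $E_\kappa$
defines an isometry $E(A)\to F_S$. So $F$ is a symmetric bundle, and $F|_{b_J}$ is
the orthogonal sum of the $F_J^\delta$.

Let $E'_k$ be the $\zeta^k$-eigenspace of $\mu_K$ in $E(A)$. On a chart we have
$E^\pm=\bigoplus E'_k\,u^{-k}$, where $-e_h/2<k_h\leq e_h/2$ for $E^+$ and
$-e_h/2\leq k_h<e_h/2$ for $E^-$. This shows that $E^-\subset F\subset E^+$ and
that $E^+$ is the dual lattice of $E^-$. It also shows that $E^-=E^+$ exactly
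when $-1$ is not an eigenvalue of inertia.

\smallskip
(iii). Let $F'$ be a symmetric bundle between $E^-$ and $E^+$. Since the $b_h$
are disjoint we may treat them one at a time. If $e_h$ is odd we take the
principal root. Suppose that $e=e_h$ is even.

Restrict the \'etale sheaf $E^+$ to $b_h$ as a sheaf, so that its stalks are
still $A_y$-modules. Let $\cQ$ be the direct summand given locally by
$E'_{e/2}u^{-e/2}$. It carries a perfect form with values in $O(b_h)$, and its
reduction $\overline\cQ$ modulo $a_h$ is the vector bundle $E^+/E^-$ on $b_h$.
The $O_{b_h}$-module $E^+/F'$ has projective dimension at most one over $O_Y$, so
it is locally free by the Auslander-Buchsbaum formula. Thus $L=F'/E^-$ is a
sub-bundle of $\overline\cQ$, and it is a lagrangian because $F'$ is self-dual.
As $b_h$ is affine, $L$ has a lagrangian complement. Let $\bar\iota$ be the
skew-adjoint involution equal to $1$ on $L$ and to $-1$ on that complement.

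Extend $\bar\iota$ by zero to $E^+\otimes O_{b_h}$ and lift it to an endomorphism
of $E^+$ over an affine neighbourhood of $b_h$. Take the component in
${\rm End}(\cQ)$, and let $\iota'$ be its skew-adjoint part. Then $\iota'$ lifts
$\bar\iota$. At each $y\in b_h$ the finite $A_y$-algebra $A_y[\iota'^2]$ is local
and henselian, because $\iota'^2\equiv1\bmod a_h$. It contains a unique square
root $r$ of $\iota'^2$ with residue $1$. Since $(r-1)(r+1)=\iota'^2-1$, we have
$r\equiv1\bmod a_h$. By uniqueness these germs form a section over $b_h$. Then
$\iota=\iota'r^{-1}$ is a skew-adjoint involution lifting $\bar\iota$.

The eigenspaces $\cQ_\pm$ of $\iota$ are complementary lagrangians. Multiplying
them by $u^{e/2}$ gives a $G$-equivariant splitting of the
$\zeta^{e/2}$-eigenspace of $\pi^{-1}E|_{B_h}$. Let $\sigma_h(\zeta)$ act on the
two pieces by $\zeta^{\pm e/2}$, and on the other eigenspaces as the principal
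root does. The part of the resulting twist lying in $\cQ$ is
$\cQ_+\oplus a_h\cQ_-$, so this twist equals $F'$ along $b_h$.

\smallskip
(iv). The condition is necessary by (i). Conversely, let $L$ be a self-dual
lattice in $E_U$. The lattice $(L\cap E^+)+E^-$ has dual $(L+E^-)\cap E^+$, and
the two are equal by the modular law. Now apply (iii).\qed

\subsection{The torsor attached to a square root}

Write $\OO$ for the inverse image, on the small \'etale site of $\cX$ or of
$\cT$, of the sheaf $\OO(E)$ on $Y$. Let $\rho(X)$ be the $\OO$-torsor on $\cX$
obtained by pushing $X$ forward along $\rho$. A geometric point $x$ of $X$
trivialises the corresponding stalk of $\rho(X)$.

\begin{prop}\label{torsor}
There is an $\OO$-torsor $\alpha_\sigma$ on $\cT$, with an isomorphism
$\nu^{-1}\alpha_\sigma\cong\rho(X)$, such that for every $x$ above $y$ the group
$\mu'_{J(y)}$ acts on the stalk trivialised by $x$ through $\sigma_x$. It is
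unique up to unique isomorphism.
\end{prop}

\begin{proof}
Over $A_y$ the schemes $T$ and $X^0$ are strictly local. So an $\OO$-torsor on
$\cT$ (resp.\ on $\cX$) over $A_y$ is the same thing as a torsor under the group
$\OO(E)(A_y)$ with an action of $\mu'_{J(y)}$ (resp.\ $\mu_{J(y)}$). Given two
solutions, the isomorphism between their restrictions to $\cX$ commutes with
$\mu'_{J(y)}$ on stalks. It therefore descends to $\cT$ over $A_y$, and hence
over a neighbourhood of $y$. These local isomorphisms are unique, because $\nu$
is surjective, and so they glue. This proves uniqueness, also over any \'etale
$Y$-scheme.

It now suffices to prove existence on a chart. There we push the
$\mu'_K$-torsor $T\to\cT_S$ forward along $\sigma_S$. The condition holds at the
points of $X^0$ by Sect.~2.a, and at the other points by $G$-equivariance.
\end{proof}

The sheaf $\OO$ acts on $p^*E$, so we obtain a symmetric bundle
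$E_{\alpha_\sigma}$ on $\cT$ which extends $E_U$. On a chart it is
$E(A)\otimes_AO(T)$ with the diagonal action of $\mu'_K$.

\section{The universal modification}

\subsection{The stack of modifications}

Let $g:\cZ\to Y$ be the stack whose objects consist, for every $h$, of
\begin{itemize}
\item a line bundle $M_h$, with sections $u_h$ of $M_h$ and $u'_h$ of
$M_h^{-1}(2b_h)$ such that $u_hu'_h=s_h^2$;
\item a symmetric line bundle $N_h$, with a section $v_h$ of $N_h(b_h)$ such that
$v_h^2=s_h^2$.
\end{itemize}
Off $b_h$, the sections $u_h$ and $v_h/s_h$ trivialise $M_h$ and $N_h$. We again
write $\xi_h\in H^2_h(\cZ)$ and $\eta_h\in H^1_h(\cZ)$ for the resulting classes.
For $S$ and $K$ as in (\ref{local}) we have $\cZ_S=[Q/H]$, where
$H=({\bf G}_m\times\mu_2)^K$ and
$$
Q=\Spec A[u_h,u'_h,v_h:h\in K]/(u_hu'_h-a_h^2,\ v_h^2-a_h^2)\ .
$$
Thus $\cZ$ is flat over $Y$ and contains $U$ as a schematically dense open
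substack. There is a morphism
$$
f:\cT\longrightarrow\cZ\ ,
$$
given by the objects $M_h$, $u_h$, $N_h$ of Sect.~1.c together with
$u'_h=u_h^{2e_h-1}$ and $v_h=u_h^{e_h}$. It pulls $\xi_h$ and $\eta_h$ back to the
classes of the same name.

\begin{prop}\label{cohZ}
Every class in $H^*(\cZ)$ can be written uniquely as
$\sum_{n,j\in\NN^m}c_{n,j}\cdot\xi^n\eta^j$ with
$c_{n,j}\in H^*(b_{\supp(n,j)})$.
\end{prop}

\begin{proof}
Call a scheme {\it acyclic} if its cohomology is $\FF$, in degree zero. For a
function $c$ on a $\ZZ[\frac12]$-scheme $S$, let $\varphi:Q_c\to S$ be the curve
$uu'=c$. We claim that $Q_c$ is acyclic if $S$ and $\{c=0\}$ are both acyclic.

Indeed, $Q_c$ is the complement of two disjoint sections in the conic
$uu'=cw^2$, and the conic is smooth over $S$ along these sections. By proper
base change and relative purity (\cite{SGA4}, XII and XVI), the formation of
$R\varphi_*\FF$ commutes with base change. The geometric fibres are ${\bf G}_m$
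where $c\neq0$, and two crossing affine lines where $c=0$. So
$\varphi_*\FF=\FF$, the sheaf $R^1\varphi_*\FF$ is the extension by zero of $\FF$
from $\{c\neq0\}$, and the higher direct images vanish. By hypothesis
$R^1\varphi_*\FF$ has no cohomology, and the claim follows.

Next let $A'$ be a strictly local ring and let $c_1,\dots,c_r$ lie in its maximal
ideal. Then the fibre product of $Q_{c_1},\dots,Q_{c_r}$ over $A'$ is acyclic. To
see this, apply the claim to the product of the first $r-1$ factors, using
induction on $r$ for both $A'$ and $A'/c_r$.

Now take $A=A_y$ and $K=J(y)$. The ring $A'=A_y[v_h]/(v_h^2-a_h^2)$ is strictly
local, so $Q$ is acyclic. Hence $Q\times H^i\to\Spec A_y\times H^i$ induces an
isomorphism on cohomology for every $i$. By descent, $H^*([Q/H])$ is the
cohomology of $BH$ over $A_y$. This is the polynomial ring on the $\xi_h$ and
$\eta_h$ with $h\in J(y)$, and Lemma~\ref{LH} applies.
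\end{proof}

\subsection{The main lemma}

We construct a symmetric bundle $W$ on $\cZ$. Over a chart $S$ put
$$
W_S=\bigoplus_\kappa g^*F_\kappa\otimes
\bigotimes_{h\in K}\big(M_h^{-k_h}\otimes N_h^{\delta_h}\big)\ .
$$
The forms on $F$ and on the $N_h$ pair the summands $\kappa$ and $-\kappa$
perfectly. Over $U$, the trivialisations of the $M_h$ and $N_h$ identify $W_S$
with $E_U$. Near a geometric point $y$ of $S$, the trivialisations with
$h\notin J(y)$ identify $W_S$ with the analogous sum in which $K$ is replaced by
$J(y)$. By Lemma~\ref{indep} that sum does not depend on the chart. So on the
overlap of two charts the identity of $E_U$ extends to an isometry. These
isometries satisfy the cocycle condition because $U$ is schematically dense, and
they define $W$.

\begin{lemma}\label{pull}
The symmetric bundles $f^*W$ and $E_{\alpha_\sigma}$ are isometric.
\end{lemma}

\begin{proof}
Both extend $E_U$, and $U$ is schematically dense in $\cT$. So it suffices to
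show that on each chart they define the same lattice in
$E(A)\otimes O(T)[1/u]$. Put $\psi_h=u_h^{e_h}/a_h\in O(T)[1/u]$. Then
$\psi_h^2=1$, the group $\mu_{2e_h}$ acts on $\psi_h$ by $\zeta^{e_h}$, and
$\psi_h=1$ on $X^0$. The elements of $E_\kappa u^{-k}\psi^\delta$ are
$\mu'_K$-invariant by (\ref{kd}), and they restrict on $X^0$ to the elements of
$F_\kappa$. So they are the pull-backs to $T$ of the elements of $F_\kappa$. The
trivialisations over $U$ identify $M_h^{-1}$ with $u_hO(T)$ and $N_h$ with
$\psi_hO(T)$. Hence $f^*W$ is the lattice
$$
\bigoplus_\kappa\,(E_\kappa u^{-k}\psi^\delta)\,u^k\psi^\delta\,O(T)
=E(A)\otimes O(T)\ ,
$$
which is $E_{\alpha_\sigma}$.
\end{proof}

Write the series (\ref{Phi}) as $\Phi_J=\sum_{j\in\NN^J}\phi_{J,j}\,\omega^j$.

\begin{lemma}[Main lemma]\label{ML}
Write $w_t(W)=\sum c_{n,j}\cdot\xi^n\eta^j$ as in Prop.~\ref{cohZ}. If $j$ has
support $J$, then
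$$
c_{0,j}=w_t(F)|_{b_J}\ \phi_{J,j}\ .
$$
\end{lemma}

\begin{proof}
Define a $Y$-morphism $f_J:b_J\times B\mu_2^J\to\cZ$ as follows. For every $h$
take $(M_h,u_h,u'_h)=(O,1,s_h^2)$. For $h\notin J$ take $(N_h,v_h)=(O,s_h)$. For
$h\in J$ take for $N_h$ the $h$-th universal symmetric line bundle, and take
$v_h=0$; this is allowed since $s_h$ vanishes on $b_J$. The cohomology of the
source is $H^*(b_J)[\omega_h:h\in J]$, where $\omega_h=w_1(N_h)$.

The trivialisations of all the $M_h$, and of the $N_h$ with $h\notin J$, extend
over the whole source. So the corresponding classes $\xi_h$ and $\eta_h$ pull
back to zero in cohomology with supports. For $h\in J$ the support is the whole
source, and $f_J^*\eta_h=\omega_h$. Therefore
$$
f_J^*w_t(W)=\sum_{j\in\NN^J}c_{0,j}|_{b_J}\ \omega^j\ .
$$
On the other hand, $f_J^*W$ is the orthogonal sum of the bundles
$F_J^\delta\otimes\bigotimes_{h\in J}N_h^{\delta_h}$. This is clear on each
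chart. It is compatible with the gluing, since at a point $y$ of $b_J$ the gluing
only uses the trivialisations with $h\notin J(y)$, and these are among the
trivialisations which define $f_J$. By (\ref{tensor}) and the Whitney formula,
$$
f_J^*w_t(W)=\prod_\delta w_t\big(F_J^\delta;\textstyle\sum_h\delta_h\omega_h\big)
=w_t(F)|_{b_J}\ \Phi_J\ .
$$
It remains to compare the coefficients of $\omega^j$ for $j$ of support exactly
$J$.
\end{proof}

\section{The comparison formula}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{pull}, in $H^*(\cT)[[t]]$ we have
$$
p^*w_t(E)\,\Delta_t(\alpha_\sigma)=f^*w_t(W)
=\sum_{n,j\in\NN^m}c_{n,j}\cdot\xi^n\eta^j\ .
$$
Apply $\tau$. By Lemmas~\ref{tau} and \ref{ML} and by $H^*(Y)$-linearity,
\begin{equation}\label{almost}
w_t(E)\,\Delta_t(\rho,X,\sigma)
=w_t(F)\sum_J\ \sum_{j\in\NN_{>0}^J}
\phi_{J,j}\cdot\prod_{h\in J}\theta_{j_h}(\beta_h)\ .
\end{equation}
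By definition $P_J=\sum_{j\in\NN^J}\phi_{J,j}\prod_h\theta_{j_h}(z_h)$. Since
$\theta_0=1$ and $z$ divides every other $\theta_j$, the terms with all $j_h>0$
make up exactly the part of $P_J$ in which every $z_h$ occurs. So the inner sum
in (\ref{almost}) is $\sum_{n\in\NN_{>0}^J}P_{J,n}\cdot\beta^n$. By (\ref{gysin}),
the double sum is $R_t(\rho,X,\sigma)$. This proves the formula.

We have $R_1=0$, and only the terms with $J=\{h\}$ and $n=1$ contribute to $R_2$.
The coefficient of $t^2$ in $\Phi_{\{h\}}$ is
$w_1(F^1_{\{h\}})\,\omega_h+\binom{r_h}{2}\omega_h^2$. Its component along the
monomial $1$ is $\binom{r_h}{2}z_h$. Hence $R_2=\sum_h i_{h*}\binom{r_h}{2}$,
which gives the formul{\ae} in degrees one and two.\qed

\subsection{Proof of Theorem~\ref{odd}}

The equality $H^*(Y)=H^*(\cX)$ is Prop.~\ref{cohT}~(ii). We apply
Thm.~\ref{main} to the odd root $\sigma$. The twist is $E_{\rho,X}$ by
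Thm.~\ref{exist}~(ii).

We first identify the Galois class. Let $\cT'$ be the stack of $e_h$-th roots of
the divisors $2b_h$. The rule $(M_h,u_h)\mapsto(M_h^2,u_h^2)$ defines a map
$\cT\to\cT'$, which on stabilisers is the squaring map
$\mu_{2e_h}\to\mu_{e_h}$. Each $\sigma_h$ factors through this squaring map. So
the proof of Prop.~\ref{torsor} applies to $\cT'$, and by uniqueness
$\alpha_\sigma$ is the pull-back of the resulting torsor. By
Prop.~\ref{cohT}~(ii), applied to the divisors $2b_h$, we have
$H^*(\cT')=H^*(Y)$. Hence $\Delta_t(\alpha_\sigma)=p^*c$ for some class $c$ on
$Y$. Applying $\tau$ gives $c=\Delta_t(\rho,X,\sigma)$, and applying $\nu^*$ gives
$c=\Delta_t(\rho(X))$.

Next we identify the ramification class. For the odd root every $\kappa_h$ that
occurs is even, so $\delta_h\equiv k_h\bmod2$. For $\delta\neq0$, the bundle
$F_J^\delta$ is therefore the orthogonal sum of the hyperbolic bundles
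$F_{J,k}\oplus F_{J,-k}$ with $k\equiv\delta\bmod 2$. Also
$$
\Big(\sum\delta_h\omega_h\Big)^2+\epsilon\sum\delta_h\omega_h
=\sum\delta_hz_h=\sum k_hz_h\ .
$$
By (\ref{hyp}), $\Phi_J$ is the product displayed in Thm.~\ref{odd}, the factors
with $k$ even being equal to $1$. This product involves only the $z_h$, so it
equals $P_J$.\qed

\medskip
We now verify (\ref{low}). If $x_i$ are the Chern roots of $V_h$, then
$$
P_{\{h\}}=\prod_i\Big(1+\frac{z_ht^2}{1+\epsilon t+x_it^2}\Big)\ .
$$
Modulo $t^5$, the coefficient of $z_h$ is
$d_h(t^2+\epsilon t^3+\epsilon^2t^4)+c_1(V_h)t^4$, and that of $z_h^2$ is
$\binom{d_h}{2}t^4$. The coefficient of $z_hz_lt^4$ in $P_{\{h,l\}}$ is that of
$z_hz_l$ in
$$
(1+z_h)^{d_h-d_{hl}}(1+z_l)^{d_l-d_{hl}}(1+z_h+z_l)^{d_{hl}}\ ,
$$
namely $d_hd_l-d_{hl}$. This gives (\ref{low}).

Finally, a Sylow $2$-subgroup of $G$ acts freely on $X$, so the quotient $Z$ maps
to $\cX=[X/G]$. The pull-back of $X\to\cX$ to $Z$ is the \'etale covering used in
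\cite{CNET2} to define $w_i(\rho)$ and $sp_2(\rho)$. Pulling Thm.~\ref{odd} back
to $Z$ thus recovers (\ref{old}).

\subsection{Examples}

\begin{example}[The square root of the inverse different]
Suppose that $G$ has odd order and that the $b_h$ are disjoint. Take $E=O_Y[G]$,
with the elements of $G$ as an orthonormal basis. The twist is
$\pi_*{\cal D}_{X/Y}^{-1/2}$ with the trace form (\cite{CNET2}, Sect.~2.e). We
have $w_t(E)=1$. We also have $\Delta_t(\rho(X))=1$, because this class comes
from $H^*(Y\times BG)=H^*(Y)$.

The map $B_h\to b_h$ is \'etale of odd degree, so it is injective on cohomology.
The pull-back of $F_{\{h\},k}$ to $B_h$ is a sum of $|G|/e_h$ copies of
$O(kB_h)$, whose first Chern class is $kb_h$ modulo $2$. Hence
$$
P_{\{h\}}=\Big(\frac{1+\epsilon t+(b_h+z_h)t^2}{1+\epsilon t+b_ht^2}\Big)^{d_h},
\qquad d_h=\frac{|G|}{e_h}\Big\lfloor\frac{e_h+1}{4}\Big\rfloor\ .
$$
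The coefficients come from $Y$, so (\ref{R}) amounts to substituting $b_h$ for
$z_h$. As $b_hb_l=0$ for $h\neq l$, we obtain
$$
w_t\big(\pi_*{\cal D}_{X/Y}^{-1/2},Tr_{X/Y}\big)
=\prod_h\Big(1+\frac{b_ht^2}{1+\epsilon t}\Big)^{d_h}.
$$
The integer $\lfloor(e+1)/4\rfloor$ is congruent modulo $2$ to the integer
$(e^2-1)/8$ of \cite{Se2}. It is the former which governs the higher degrees.
\end{example}

We turn to curves. Let $Y$ be a smooth projective connected curve over
${\bf C}$, let the $b_h$ be distinct points, let $E$ be the standard form of rank
$n$, and suppose that $G\subset\OO_n({\bf R})$. The covering is described by
elements $A_i,A'_i,C_h$ of $G$ with $\prod[A_i,A'_i]\prod C_h=1$. Any elements
$S_h\in\OO_n({\bf R})$ with $S_h^2=C_h$ define a square root of inertia $\sigma$.
By (\ref{kd}), $r_h$ is the number of eigenvalues of $S_h$ with negative real
part. We denote by a tilde any lift to the group ${\rm Pin}(n)$ in which
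reflections lift to involutions.

\begin{prop}\label{curve}
Identifying $H^2(Y)$ with $\ZZ/2\ZZ$, one has
$$
\prod_i[\tilde A_i,\tilde A'_i]\prod_h\tilde S_h^{\,2}
=(-1)^{\Delta_2(\rho,X,\sigma)}
=(-1)^{w_2(E^\sigma_{\rho,X})+\sum_h\binom{r_h}{2}}\ .
$$
\end{prop}

\begin{proof}
The second equality is Thm.~\ref{main}. For the first we use classical
cohomology. Let $\varpi:\Sigma\to Y({\bf C})$ be the real blow-up of the points
$b_h$, which replaces a disc around each of them by a M\"obius band. The map
$\varpi^*$ is bijective on $H^2$. The function $a_h^2/|a_h|^2$ extends
continuously over the $h$-th band. The $\mu_{2e_h}$-covering
$\lambda^{2e_h}=a_h^2/|a_h|^2$ of the band maps equivariantly to $T$ by
$u_h=|a_h|^{1/e_h}\lambda$. This lifts $\varpi$ to a map from $\Sigma$ to the
topological stack underlying $\cT$.

The bundle $M_h$ is trivial on $\Sigma$, since near the core of the band the
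section $u_h/|a_h|^{1/e_h}$ extends without zeros. So $\xi_h$ pulls back to zero
in $H^2(\Sigma)$. By Prop.~\ref{cohT}, $H^2(\cT)$ is the direct sum of $H^2(Y)$
and the lines $\FF\xi_h$. Hence the pull-back to $\Sigma$ of any $c\in H^2(\cT)$
is $\varpi^*\tau(c)$.

The pull-back of $E_{\alpha_\sigma}$ to $\Sigma$ is the complexification of the
flat real bundle with monodromies $A_i$, $A'_i$, and $S_h$ along the core of the
$h$-th band. Its class $w_2$ is the obstruction to lifting this representation of
$\pi_1(\Sigma)$ to ${\rm Pin}(n)$. That obstruction is the sign on the left hand
side.
\end{proof}

For instance, let $G$ act by permutation matrices, and suppose that the cycles of
even length of each $C_h$ can be grouped in pairs of equal length. We can take
for $S_h$ a permutation which is the square root of odd order on each odd cycle,
and which merges each pair of $e$-cycles into a $2e$-cycle. An odd cycle of
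length $e$ then contributes $2\lfloor(e+1)/4\rfloor$ to $r_h$, and a pair
contributes $e-1$. If there are no even cycles, $\binom{r_h}{2}$ is congruent to
$\sum(e^2-1)/8$, which is Serre's ramification term \cite{Se2}.

\begin{example}[Equivariant classes do not suffice]\label{nogo}
Let $Y={\bf P}^1_{\bf C}$, with six branch points and all $e_h=4$. Let
$G\subset{\bf SO}_3({\bf R})$ be the rotation group of the cube. It is generated
by quarter turns $C$ and $D$ about perpendicular axes. Consider the two connected
coverings with branch cycles
$$
(C,C^{-1},C,C^{-1},D,D^{-1})\qquad\mbox{and}\qquad(C,C,C,C,D,D^{-1})\ .
$$
All twelve branch cycles are conjugate in $G$, so the local ramification data are
the same. Their eigenvalues are $1$ and $\pm i$, so the twist is the canonical
lattice $E^-=E^+$.

The two coverings have the same stack $\cX$, and they give the same class
$\Delta_t(\rho(X))\in H^*(\cX)[[t]]$. Indeed $\Delta_1=0$ for both. The map
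$H^2(Y)\to H^2(\cX)$ is zero, because $O(b_1)$ becomes a fourth power on $\cX$. By
the Leray spectral sequence, $H^i(\cX)$ therefore injects into
$\bigoplus_hH^i(B\mu_4)$ for $i\geq2$, and there the two classes agree.

Now apply Prop.~\ref{curve} to the principal root, for which $r_h=0$. If $C_h$ is
the quarter turn about the unit vector ${\bf n}$, then $\tilde S_h^{\,2}$ is the
quaternion $\exp(\pi{\bf n}/4)$. The product of these is $1$ for the first
covering and $-1$ for the second. So $w_2$ of the twist vanishes for the first
covering and not for the second. With even ramification, then, $w_2$ of the twist
is not determined by the equivariant class $\Delta_t(\rho(X))$ and the local
ramification data.
\end{example}

\newpage
\begin{thebibliography}{CNET2}
\addcontentsline{toc}{section}{Bibliography}

\bibitem[AGV]{AGV} Abramovich, D., Graber, T., Vistoli, A.: {\it Gromov-Witten
theory of Deligne-Mumford stacks.} Amer. J. Math. {\bf 130}(2008), 1337--1398.

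\bibitem[BF]{BF} Bailey, P., Fried, M.D.: {\it Hurwitz monodromy, spin separation
and higher levels of a modular tower.} arXiv:math/0104289.

\bibitem[BD]{BD} Bodzenta, A., Donovan, W.: {\it Root stacks and periodic
decompositions.} arXiv:2307.09888.

\bibitem[Ca]{Ca} Cadman, C.: {\it Using stacks to impose tangency conditions on
curves.} Amer. J. Math. {\bf 129}(2007), 405--427.

\bibitem[CCMT]{CCMT} Cassou-Nogu\`es, Ph., Chinburg, T., Morin, B., Taylor, M.J.:
{\it The classifying topos of a group scheme and invariants of symmetric
bundles.} Proc. London Math. Soc. (3) {\bf 109}(2014), 1093--1136. Numbering as
in arXiv:1301.4928.

\bibitem[CNET1]{CNET1} Cassou-Nogu\`es, Ph., Erez, B., Taylor, M.J.:
{\it Invariants of a quadratic form attached to a tame covering of schemes.}
J. Th\'eor. Nombres Bordeaux {\bf 12}(2000), 597--660.

\bibitem[CNET2]{CNET2} Cassou-Nogu\`es, Ph., Erez, B., Taylor, M.J.:
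{\it Twists of symmetric bundles.} arXiv:math/0404219.

\bibitem[De]{De} Deligne, P.: \'Equations diff\'erentielles \`a points singuliers
r\'eguliers. Lecture Notes in Math. {\bf 163}, Springer, 1970.

\bibitem[EKV]{EKV} Esnault, H., Kahn, B., Viehweg, E.: {\it Coverings with odd
ramification and Stiefel-Whitney classes.} J. reine angew. Math.
{\bf 441}(1993), 145--188.

\bibitem[F]{F} Fr\"ohlich, A.: {\it Orthogonal representations of Galois groups,
Stiefel-Whitney classes and Hasse-Witt invariants.} J. reine angew. Math.
{\bf 360}(1985), 84--123.

\bibitem[He]{He} Heinloth, J.: {\it Hilbert-Mumford stability on algebraic stacks
and applications to ${\cal G}$-bundles on curves.} \'Epijournal G\'eom.
Alg\'ebrique {\bf 1}(2017).

\bibitem[IS]{IS} Iyer, J.N., Simpson, C.T.: {\it The Chern character of a
parabolic bundle, and a parabolic Reznikov theorem in the case of finite order at
infinity.} arXiv:math/0612144.

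\bibitem[J1]{J1} Jardine, J.F.: {\it Universal Hasse-Witt classes.} Contemp.
Math. {\bf 83}(1989), 83--100.

\bibitem[J2]{J2} Jardine, J.F.: {\it Higher spinor classes.} Mem. Amer. Math.
Soc. {\bf 528}(1994).

\bibitem[K1]{K1} Kahn, B.: {\it Classes de Stiefel-Whitney de formes quadratiques
et de repr\'esentations galoisiennes r\'eelles.} Invent. Math. {\bf 78}(1984),
223--256.

\bibitem[K2]{K2} Kahn, B.: {\it Equivariant Stiefel-Whitney classes.} J. Pure
Appl. Algebra {\bf 97}(1994), 163--188.

\bibitem[Sel]{Sel} Selander, B.: {\it Stiefel-Whitney classes of curve covers.}
Ark. Mat. {\bf 54}(2016), 537--554.

\bibitem[Se1]{Se1} Serre, J-P.: {\it L'invariant de Witt de la forme
${\rm Tr}(x^2)$.} Comment. Math. Helv. {\bf 59}(1984), 651--676.

\bibitem[Se2]{Se2} Serre, J-P.: {\it Rev\^etements \`a ramification impaire et
th\^eta-caract\'eristiques.} C. R. Acad. Sci. Paris S\'er. I Math.
{\bf 311}(1990), 547--552.

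\bibitem[SGA4]{SGA4} Artin, M., Grothendieck, A., Verdier, J.L.: Th\'eorie des
topos et cohomologie \'etale des sch\'emas, tome 3. Lecture Notes in Math.
{\bf 305}, Springer, 1973.

\end{thebibliography}
\end{document}
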